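\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Scattering for the quintic NLS on the cylinder]{A short proof of scattering for the defocusing\\ quintic NLS on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng, Guo and Zhao proved that every $H^1$ solution of the defocusing quintic Schr\"odinger equation on $\R\times\T$ scatters. We give a direct proof based on a bounded interaction Morawetz functional whose error terms are estimated at fixed time. The proof uses no profile decomposition, minimal counterexample, normal form, resonant system or long-time Strichartz estimate. It does not use Dodson's theorem on the line.
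\end{abstract}

\maketitle

\section{Introduction}

We consider
\begin{equation}\label{nls}
i\partial_tu+\Delta u=|u|^4u,\qquad u(0)=u_0,\qquad (x,y)\in\R\times\T .
\end{equation}

\begin{theorem}\label{main}
For every $u_0\in H^1(\R\times\T)$, equation \eqref{nls} has a unique global solution $u\in C(\R;H^1)$, and there are $u^\pm\in H^1(\R\times\T)$ such that
\[
\|u(t)-e^{it\Delta}u^\pm\|_{H^1}\to0\qquad\text{as }t\to\pm\infty .
\]
\end{theorem}

\subsection*{Previous results}
Tzvetkov and Visciglia \cite{TV} proved scattering on $\R\times\T$ for all defocusing powers above five. The quintic power is the mass-critical endpoint. For data independent of $y$, Theorem~\ref{main} is the $H^1$ case of Dodson's theorem on the line \cite{D}.

Theorem~\ref{main} is the main theorem of Cheng, Guo and Zhao \cite{CGZ}, and theirs is the only proof known to us. It follows the scheme of Hani and Pausader \cite{HP}. It uses a vector-valued profile decomposition, a normal form approximation of large-scale profiles by an infinite resonant system, and two concentration-compactness arguments. Scattering for the resonant system is obtained by adapting Dodson's long-time Strichartz estimates in $U^2$ and $V^2$ spaces and his frequency-localized Morawetz estimate.

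The work closest in spirit to ours is Wang's recent proof \cite{W} of mass-critical scattering for the cubic equation, and for finite cubic systems, on $\R^2$. It avoids profile decompositions by means of a modified energy and the pseudoconformal transformation. On the cylinder that transformation produces a non-autonomous equation whose Hamiltonian is not conserved, and we use a different mechanism.

\subsection*{What is new}
The new contribution is the proof. Besides the standard Cauchy theory, it quotes only one Strichartz estimate, Sobolev embedding and the Hardy--Littlewood--Sobolev inequality. It has three ingredients.
\begin{enumerate}
\item An interaction Morawetz identity with a \emph{bounded} weight (Lemma~\ref{identity}). The weight is truncated where the relative frequency of two particles exceeds $1/\theta$.
\item A \emph{fixed-time} inequality that controls the nonlinear term of this identity by its positive term (Proposition~\ref{fixed}). This takes the place of the long-time Strichartz estimates.
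\item A family of concave, piecewise affine scales $\theta$, used after the pseudoconformal transformation, for which the functional has almost the same initial and final value. An induction raises $\theta$ until small-data theory applies (Section~\ref{proof}).
\end{enumerate}
The spectrum of $\partial_y^2$ plays no role. We prove Theorem~\ref{main} in full. We do not reprove the results of \cite{CGZ} on resonant systems, which are no longer needed for it, and we do not claim a space-time bound depending only on $\|u_0\|_{H^1}$.

Several ideas are borrowed. Interaction Morawetz estimates originate in \cite{CKSTT}, and Lemma~\ref{morawetz} is the vector-valued form of the one-dimensional estimate of \cite{PV,CGT}. Treating \eqref{nls} as a vector-valued equation on the line follows \cite{TV}. For the pseudoconformal approach to scattering see \cite{BC,T}. The density $f_z$ below is the squared modulus of the ambiguity function \cite{F}. Our time-dependent weights are inspired by Nakanishi's estimate \cite{N} and by the propagation observables of $N$-body scattering theory \cite{DG}.

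\subsection*{Notation}
We write $\|\cdot\|$ for the norm of $L^2(\R\times\T)$, $\jb{\zeta}=(1+\zeta^2)^{1/2}$, and $\delta_hg(x)=g(x+h)-g(x)$. Convolutions and unitary Fourier transforms act in $x$ only. Once $u$ is fixed, implicit constants depend only on $\sup_t\|u(t)\|_{H^1}$.

\section{Standard reductions}

On the circle, the fundamental theorem of calculus applied to $|g|^2$ and $|g|^4$ gives
\begin{equation}\label{GN}
\|g\|_{L^\infty}^4\lesssim\|g\|_{L^2}^2\|g\|_{H^1}^2,\qquad
\|g\|_{L^\infty}^8\lesssim\|g\|_{L^6}^6\|g\|_{H^1}^2 .
\end{equation}
Let $Z(I)=L^4_t(I;L^\infty_xL^2_y)$. If $i\partial_tz+\Delta z=G$ on $I\ni t_0$, the Strichartz estimate reads
\begin{equation}\label{str}
\|z\|_{L^\infty_tL^2_{x,y}}+\|z\|_{Z(I)}\lesssim\|z(t_0)\|+\|G\|_{L^{4/3}_tL^1_xL^2_y};
\end{equation}
see \cite[Section 2]{TV}. By the first inequality in \eqref{GN},
\begin{equation}\label{cubic}
\|\nabla^j(|u|^4u)\|_{L^{4/3}_tL^1_xL^2_y}\lesssim
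\|u\|_{L^\infty_tH^1}^2\|u\|_{Z(I)}^2\|\nabla^ju\|_{Z(I)},\qquad j=0,1.
\end{equation}
Since $\|u\|_{Z(I)}\lesssim|I|^{1/4}\|u\|_{L^\infty_tH^1}$, the usual contraction gives a local solution with $u,\nabla u\in Z(I)$, where $|I|$ depends only on $\|u_0\|_{H^1}$. Solutions are unique in $C(I;H^1)$ and conserve mass and energy, so $u$ is global and bounded in $H^1$; see \cite[Theorem 1.1]{TV} and the remark after it. By Sobolev embedding, $|u|^4u\in C(\R;L^2)$.

We fix this solution. By the symmetry $u(t)\mapsto\bar u(-t)$ it suffices to treat $t\to+\infty$.

\begin{lemma}\label{criterion}
There is $\eps_0>0$ such that, if $\|e^{i(t-t_0)\Delta}u(t_0)\|_{Z([t_0,\infty))}\le\eps_0$ for some $t_0$, then $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
On $I=[t_0,t_1]$, \eqref{str} and \eqref{cubic} give $\|u\|_{Z(I)}\le\eps_0+C\|u\|_{Z(I)}^3$. By continuity in $t_1$, $\|u\|_{Z(I)}\le2\eps_0$. Then $\|\nabla u\|_{Z(I)}\le C+C\eps_0^2\|\nabla u\|_{Z(I)}$. Hence the left side of \eqref{cubic} is finite on $[t_0,\infty)$, and \eqref{str} shows that $e^{-it\Delta}u(t)$ is Cauchy in $H^1$.
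\end{proof}

\section{A bounded Morawetz functional}

For $z\in L^2(\R\times\T)$ define
\begin{align*}
f_z(a,\eta)&=\frac1{2\pi}\iint_{\T^2}\Big|\int_\R e^{-ix\eta}\,z(x+\tfrac a2,y)\,\overline{z(x-\tfrac a2,y')}\,dx\Big|^2dy\,dy',\\
q_h[z](x)&=\int_\T z(x+h,y)\,\overline{z(x,y)}\,dy .
\end{align*}
One may think of $f_z\ge0$ as the density of pairs of particles with relative position $a$ and relative frequency $\eta$. By Plancherel's theorem, for bounded $B$,
\begin{equation}\label{planch}
\iint B(a)e^{ih\eta}f_z\,da\,d\eta=\int q_h\,(B*\overline{q_h})\,dx .
\end{equation}
Take $B=1$ and note that $\int q_h\,dx=\int e^{ih\xi}\|\hat z(\xi)\|_{L^2_y}^2d\xi$. It follows that the $\eta$-marginal of $f_z$ is the image of $\|\hat z(\xi)\|_{L^2_y}^2\|\hat z(\xi')\|_{L^2_y}^2d\xi\,d\xi'$ under $(\xi,\xi')\mapsto\xi-\xi'$. For $\theta>0$ introduce the high-pass filter
\[
T_\theta=\theta\partial_x(1+\theta\partial_x)^{-1}.
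\]
The description of the marginal gives
\begin{equation}\label{marg}
\iint f_z=\|z\|^4,\quad
\iint\eta^2f_z\lesssim\|z\|^2\|\partial_xz\|^2,\quad
\iint\min(1,\theta^2\eta^2)f_z\lesssim\|z\|^2\|T_\theta z\|^2 .
\end{equation}

All our weights come from the probability density $k(r)=r^{-3/4}e^{-r}/\Gamma(\frac14)$ on $(0,\infty)$, extended by zero. Define real functions $\phi$ (even), $\psi$ (odd) and $H$ by
\[
1-\phi(\zeta)+i\psi(\zeta)=\int k(r)e^{ir\zeta}dr=(1-i\zeta)^{-1/4},\qquad H=\psi+\phi-1 .
\]
With $\vartheta=\arctan\zeta$ we have $\psi=\jb\zeta^{-1/4}\sin(\vartheta/4)$ and $\psi'+i\phi'=\frac14\jb\zeta^{-5/4}e^{5i\vartheta/4}$. Hence
\begin{equation}\label{symbols}
\zeta\psi(\zeta)\sim\zeta^2\jb\zeta^{-5/4},\qquad
\zeta\phi'(\zeta)\sim\zeta^2\jb\zeta^{-9/4},\qquad
\phi(\zeta)\sim\zeta^2\jb\zeta^{-2}.
\end{equation}
The function $H$ is bounded and Lipschitz, with $H(0)=-1$ and $H(\pm\infty)=0$. It is \emph{increasing on $[-\frac12,\infty)$}, because there $-\frac\pi4<\frac{5\vartheta}4<\frac{3\pi}4$.

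For $\theta>0$ and $\alpha\ge0$ put
\begin{gather*}
A_{\theta,\alpha}(z)=\iint H\big(\sgn(a)(\theta\eta+\alpha a)\big)f_z(a,\eta)\,da\,d\eta,\\
d_\theta(z)=\int\eta\,\psi(\theta\eta)f_z(0,\eta)\,d\eta,\qquad
D(z)=\int\eta^2f_z(0,\eta)\,d\eta .
\end{gather*}
By \eqref{marg} and \eqref{symbols},
\begin{equation}\label{basic}
|A_{\theta,\alpha}(z)|\lesssim\|z\|^4,\qquad 0\le d_\theta\lesssim\theta D,\qquad
d_{\tilde\theta}\lesssim d_\theta\quad\text{for }\theta\le\tilde\theta\le2\theta .
\end{equation}

\begin{lemma}\label{identity}
Let $I=[s_-,s_+]$, and let $z,G\in C(I;L^2)$ satisfy $i\partial_sz+\partial_x^2z+c(s)\partial_y^2z=G$, with $c$ real and smooth. Let $\theta(s)>0$ be affine, with $\theta'=-2\alpha\le0$. Put $B_r(a)=(\sgn a-i)e^{ir\alpha a}$ and
\[
S_h[z,G](x)=\int_\T\Big(G(x+h,y)\overline{z(x,y)}-z(x+h,y)\overline{G(x,y)}\Big)dy .
\]
Then
\begin{equation}\label{id}
4\int_Id_\theta(z)\,ds\le\big[A_{\theta,\alpha}(z)\big]_{s_-}^{s_+}
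+2\int_I\int k(r)\,\re\!\int S_{\theta r}[z,G]\,\big(B_r*\overline{q_{\theta r}[z]}\big)\,dx\,dr\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $z$ and $G$ are smooth and Schwartz in $x$. Let $\Phi(a,\eta,y,y')$ be the inner integral in the definition of $f_z$. Then
\[
\partial_s\Phi+2\eta\,\partial_a\Phi=ic\,(\partial_y^2-\partial_{y'}^2)\Phi+(\text{terms containing }G).
\]
The operator on the right is skew-adjoint on $L^2(\T^2)$. So, apart from the terms containing $G$, we have $(\partial_s+2\eta\partial_a)f_z=0$. The vector field $\partial_s+2\eta\partial_a$ annihilates $\theta\eta+\alpha a$, and the weight in $A_{\theta,\alpha}$ jumps by $H(\theta\eta)-H(-\theta\eta)=2\psi(\theta\eta)$ across $a=0$. Thus the terms without $G$ contribute $4d_\theta(z)$ to $\frac d{ds}A_{\theta,\alpha}(z)$.

To compute the other terms, note that the weight equals $\im\int k(r)B_r(a)e^{i\theta r\eta}dr$. By \eqref{planch},
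\[
A_{\theta,\alpha}(z)=\im\int k(r)\int q_{\theta r}\,(B_r*\overline{q_{\theta r}})\,dx\,dr .
\]
The forcing contributes $-iS_h$ to $\partial_sq_h$. Since $B_r(-a)=-\overline{B_r(a)}$, it contributes $-2i\re\int S_h\,(B_r*\overline{q_h})\,dx$ to the derivative of $\int q_h(B_r*\overline{q_h})\,dx$. This proves \eqref{id}, with equality.

In general, approximate $z(s_-)$ in $L^2$ and $G$ in $L^1_sL^2$. The solutions converge in $C(I;L^2)$, so the right side of \eqref{id} converges. The functions $f_{z(s)}(0,\eta)$ converge pointwise, and Fatou's lemma applies to the left side.
\end{proof}

For the quintic nonlinearity we abbreviate
\[
S_h[z]:=S_h[z,|z|^4z]=\int_\T\delta_h(|z|^4)\,z(x+h,y)\,\overline{z(x,y)}\,dy .
\]
Letting $\theta\to0$ recovers the classical interaction Morawetz estimate.

\begin{lemma}\label{morawetz}
$\int_\R D(u(t))\,dt\lesssim1$.
\end{lemma}

\begin{proof}
Apply \eqref{id} to $u$ on a compact interval, with constant $\theta$ and $\alpha=0$, and divide by $\theta$. Since $|H(\zeta)+1|\lesssim|\zeta|$, \eqref{marg} and mass conservation show that the boundary term is $O(1)$.

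The function $u$ is bounded in $L^6$, and $\partial_x|u|^4$ is bounded in $L^{3/2}$. Hence $\|S_h[u]\|_{L^1}\lesssim|h|$, and $h^{-1}S_h[u]\to\partial_xP$ in $L^1$ as $h\to0$, where $P=\frac23\int_\T|u|^6dy$. Therefore
\[
\theta^{-1}\re\int S_{\theta r}\,(B_r*\overline{q_{\theta r}})\,dx\ \longrightarrow\ r\int\partial_xP\,(\sgn*q_0)\,dx=-2r\int Pq_0\,dx\le0,
\]
and the left side is $O(r)$. Also $4\theta^{-1}\psi(\theta\eta)\to\eta$. Use dominated convergence on the right of \eqref{id} and Fatou's lemma on the left.
\end{proof}

\section{The fixed-time estimate}

Let $K(r)=|r|^{-3/4}e^{-|r|/2}$ for $r\in\R$, so that $(1+|r|)k(r)\lesssim K(r)$. The next proposition bounds $S_h[w]$ by the positive term in \eqref{id}. It also shows that $S_h[w]$ is the increment of a nonnegative pressure $\Pi$, up to a remainder containing a high-frequency factor.

\begin{proposition}\label{fixed}
Let $\|w\|_{L^2_xH^1_y}\lesssim1$, $\theta>0$, $v=T_\theta w$ and $d=d_\theta(w)<\infty$. Then
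\begin{equation}\label{F1}
\int K(r)\,\|S_{\theta r}[w]\|_{L^1}\,dr\lesssim d .
\end{equation}
Moreover, there is a function $\Pi\ge0$ on $\R$ with $\|\Pi\|_{L^1}\lesssim(d/\theta)^{2/3}$ and
\begin{equation}\label{F2}
\int K(r)\,\|S_{\theta r}[w]-\delta_{\theta r}\Pi\|_{L^1}\,dr\lesssim d^{7/8}\,d_\theta(v)^{1/8}.
\end{equation}
\end{proposition}

Replacing $w$ by $\theta^{1/2}w(\theta x,y)$ and $\Pi$ by $\theta^3\Pi(\theta x)$ preserves the $L^2_xH^1_y$ norm and changes the scale $\theta$ to $1$. It multiplies $d$, $d_\theta(v)$, $\|\Pi\|_{L^1}$ and both integrals by $\theta^2$. So we take $\theta=1$ in this section.

We have $T_1z(x)=z(x)-\int_0^\infty e^{-r}z(x-r)\,dr$ and $\partial_x(z-T_1z)=T_1z$. Hence
\begin{equation}\label{diff}
z(x_2)-z(x_1)=T_1z(x_2)-T_1z(x_1)+\int_{x_1}^{x_2}T_1z .
\end{equation}
Accordingly, for $g\ge0$ we write $[g]=g(x_1)+g(x_2)+|\int_{x_1}^{x_2}g|$. Let $Q_j=[j,j+1)$, and let $\|g\|_{\ell^qL^r}$ be the $\ell^q(\mathbb Z)$ norm of the sequence $\|g\|_{L^r(Q_j)}$. Set $p=32/9$.

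\begin{lemma}\label{size}
Let $\|z\|_{L^2_xH^1_y}\lesssim1$, $d=d_1(z)<\infty$ and $U(x)=\|z(x,\cdot)\|_{L^\infty_y}$.
\begin{enumerate}
\item[(a)] There is $b\ge0$ with $\|b\|_{\ell^2L^8}\lesssim d^{1/2}$ and $\big\||z(x_2)|^2-|z(x_1)|^2\big\|_{L^1_y}\lesssim[b]$.
\item[(b)] $U\le U^\flat+U^\sharp$, where $U^\flat,U^\sharp\ge0$ and $\|U^\flat\|_{L^8}+\|U^\sharp\|_{L^p}\lesssim d^{1/8}$. In particular,
\[
\|U\|_{\ell^8L^p}+\|z-T_1z\|_{L^\infty_{x,y}}\lesssim d^{1/8}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\gamma(x)=z(x,y)\overline{z(x,y')}\in L^2(\T^2)$ and $b(x)=\|T_1\gamma(x)\|_{L^2(\T^2)}$. Since $f_z(0,\eta)=\|\hat\gamma(\eta)\|_{L^2(\T^2)}^2$, \eqref{symbols} gives $d\sim\|T_1\gamma\|^2_{H^{3/8}(\R;L^2(\T^2))}$. The Sobolev embedding $H^{3/8}(Q_j)\subset L^8(Q_j)$ \cite[Theorem 6.7]{DPV} yields
\[
\sum_j\|b\|_{L^8(Q_j)}^2\lesssim\|b\|_{L^2}^2+\iint\frac{|b(x_2)-b(x_1)|^2}{|x_2-x_1|^{7/4}}\,dx_1dx_2\lesssim d .
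\]
Put $z_i=z(x_i,\cdot)$, and multiply $z_2$ by a phase so that its $L^2(\T)$ inner product $(z_1,z_2)$ with $z_1$ is real. With norms taken on $\T$,
\begin{align*}
\big\||z_2|^2-|z_1|^2\big\|_{L^1}^2&\le\|z_2-z_1\|_{L^2}^2\|z_2+z_1\|_{L^2}^2\\
&=(\|z_1\|_{L^2}^2+\|z_2\|_{L^2}^2)^2-4(z_1,z_2)^2
\le2\|\gamma(x_2)-\gamma(x_1)\|_{L^2(\T^2)}^2 .
\end{align*}
Now apply \eqref{diff} to $\gamma$.

(b) Let $\sigma(x)=\|z(x,\cdot)\|_{H^1_y}^2$, $\sigma_j=\int_{Q_j}\sigma$ and $b_j=\|b\|_{L^8(Q_j)}$, so that $\sum\sigma_j\lesssim1$. By Chebyshev's inequality there is $c_j\in Q_j$ with $\sigma(c_j)\le3\sigma_j$ and $b(c_j)\le3b_j$. Put $g_j=|z(c_j,\cdot)|$, and for $x\in Q_j$ define
\[
U^\flat(x)=\|g_j\|_{L^\infty},\qquad U^\sharp(x)=\big\||z(x,\cdot)|-g_j\big\|_{L^\infty}.
\]
Since $\|g_j\|_{L^\infty}^2\lesssim\sigma_j$, the sum $\Sigma=\sum_j\|g_j\|_{L^\infty}^8=\|U^\flat\|_{L^8}^8$ is finite, and $g_j\to0$ uniformly as $|j|\to\infty$. By the second inequality in \eqref{GN}, telescoping and (a),
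\begin{align*}
\Sigma\lesssim\sup_j\|g_j\|_{L^6}^6&\le\sum_j\|g_{j+1}^6-g_j^6\|_{L^1}\\
&\lesssim\sum_j(b_j+b_{j+1})\big(\|g_j\|_{L^\infty}^4+\|g_{j+1}\|_{L^\infty}^4\big)\lesssim d^{1/2}\Sigma^{1/2}.
\end{align*}
Thus $\Sigma\lesssim d$. Next, $(|z|-g_j)^2\le\big||z|^2-g_j^2\big|$. So the first inequality in \eqref{GN} and (a) give
\[
U^\sharp(x)^4\lesssim(b(x)+b_j)(\sigma(x)+\sigma_j),\qquad x\in Q_j .
\]
As $\frac4p=\frac18+1$, H\"older's inequality gives $\|U^\sharp\|_{L^p}^4\lesssim\|b\|_{L^8}\|\sigma\|_{L^1}\lesssim d^{1/2}$. The last assertion follows from $L^8+L^p\subset\ell^8L^p$ and $|z-T_1z|\le\int_0^\infty e^{-r}U(x-r)\,dr$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fixed}]
Let $U$ and $b$ be given by Lemma~\ref{size} for $z=w$. Put
\begin{gather*}
N(x)=\|v(x,\cdot)\|_{L^\infty_y},\qquad \Lambda=2\|w-v\|_{L^\infty_{x,y}},\\
V=\min(U,\Lambda),\qquad \Pi=\tfrac23\int_\T\min(|w|,\Lambda)^6\,dy .
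\end{gather*}
Lemma~\ref{size}(b), applied to $v$ and to $w$, gives
\[
\|N\|_{\ell^8L^p}\lesssim d_1(v)^{1/8},\qquad \Lambda\lesssim d^{1/8},\qquad
\|V\|_{L^8}^8\lesssim\|U^\flat\|_{L^8}^8+\Lambda^{8-p}\|U^\sharp\|_{L^p}^p\lesssim d .
\]
By H\"older's inequality, $\|\Pi\|_{L^1}\lesssim\|w\|^{2/3}\|V\|_{L^8}^{16/3}\lesssim d^{2/3}$.

\emph{Pointwise bounds.} Let $x_2=x_1+h$ and $w_i=w(x_i,y)$. Let $m\le M$ be the numbers $|w_1|,|w_2|$ in increasing order. Then $S_h[w](x_1)$ and $\delta_h\Pi(x_1)$ are the $y$-integrals of
\[
e=(|w_2|^4-|w_1|^4)w_2\overline{w_1}\quad\text{and}\quad
e_0=\tfrac23\big(\min(|w_2|,\Lambda)^6-\min(|w_1|,\Lambda)^6\big).
\]
Clearly $|e|\le2(M^2-m^2)M^3m$. We claim that
\begin{equation}\label{pointwise}
|e-e_0|\lesssim(M^2-m^2)\big(M^2m+\min(M,\Lambda)^3\big)[N].
\end{equation}
If $M\le\Lambda$, then $e-e_0$ equals $|w_2|^2-|w_1|^2$ times
\[
(|w_1|^2+|w_2|^2)w_2\overline{w_1}-\tfrac23\big(|w_1|^4+|w_1|^2|w_2|^2+|w_2|^4\big).
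\]
This homogeneous quartic vanishes when $w_1=w_2$, so it is $O(M^3|w_2-w_1|)$. By \eqref{diff}, $|w_2-w_1|\le[N]$. If instead $M>\Lambda$, then $M\le[N]+\Lambda/2$ gives $\Lambda<M\le2[N]$. In this case we use the bound on $e$ together with $|e_0|\le2(M^2-m^2)\Lambda^4$. This proves \eqref{pointwise}.

Write $U_i=U(x_i)$, $V_i=V(x_i)$ and $W=U_1U_2(U_1+U_2)+V_1^3+V_2^3$. Integrating in $y$ and using Lemma~\ref{size}(a), we get
\[
|S_h[w](x_1)|\lesssim[b][U]W,\qquad |S_h[w](x_1)-\delta_h\Pi(x_1)|\lesssim[b][N]W .
\]
So \eqref{F1} and \eqref{F2} both follow once we show that, for every $g\ge0$,
\begin{equation}\label{multi}
\iint K(x_2-x_1)\,[b][g]\,W\,dx_1dx_2\lesssim d^{7/8}\|g\|_{\ell^8L^p}.
\end{equation}

\emph{Proof of \eqref{multi}.} Restrict to $x_1\in Q_j$, $x_2\in Q_{j+n}$, and let $J=[j-|n|,j+|n|+1]$. Here $K\lesssim e^{-|n|/2}|x_2-x_1|^{-3/4}$ and $[b]\le b(x_1)+b(x_2)+\|b\|_{L^1(J)}$, and likewise for $[g]$. Regard the constants as functions on $Q_j$, and expand. Each term is a product of five functions of one variable. Place the factors coming from $b$ and $V$ in $L^8$, and those coming from $g$ and $U$ in $L^p$.

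In a term containing $V$, the reciprocal exponents sum to $\frac18+\frac9{32}+\frac38<1$, so H\"older's inequality at fixed $x_2-x_1$ suffices. For the other terms we use the Hardy--Littlewood--Sobolev inequality
\[
\iint\frac{F_1(x_1)F_2(x_2)}{|x_2-x_1|^{3/4}}\,dx_1dx_2\lesssim\|F_1\|_{L^{p_1}}\|F_2\|_{L^{p_2}},
\qquad \frac1{p_1}+\frac1{p_2}=\frac54,\quad 1<p_1,p_2<4 .
\]
It applies because $\frac18+\frac4p=\frac54$, and because each of the two variables carries a factor $U$, whose exponent $p$ is less than $4$. Thus $Q_j\times Q_{j+n}$ contributes at most
\[
C\jb n^2e^{-|n|/2}\,\|b\|_{L^8(J)}\|g\|_{L^p(J)}\big(\|U\|_{L^p(J)}+\|V\|_{L^8(J)}\big)^3 .
\]
Sum over $j$ by H\"older's inequality with exponents $2,8,8,8,8$. The overlap of the intervals $J$ costs only a power of $\jb n$. Summing over $n$ gives the bound $d^{1/2}\|g\|_{\ell^8L^p}\,d^{3/8}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

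\subsection{The pseudoconformal transformation}
For $t>0$ put $s=-1/t$, and define $w$ by
\[
u(t,x,y)=t^{-1/2}e^{ix^2/4t}\,w(s,x/t,y).
\]
Then $w$ and $|w|^4w$ belong to $C((-\infty,0);L^2)$, and
\begin{equation}\label{weq}
i\partial_sw+\partial_x^2w+s^{-2}\partial_y^2w=|w|^4w,\qquad
\|w(s)\|_{L^2_xH^1_y}=\|u(t)\|_{L^2_xH^1_y}\lesssim1 .
\end{equation}
The transformation also intertwines the two linear equations, and it preserves the $Z$ norm. By Lemma~\ref{criterion}, it suffices to find $s_*<0$ such that the linear evolution of $w(s_*)$ has norm at most $\eps_0$ in $Z([s_*,0))$.

A change of variables gives $f_{w(s)}(a,\eta)=f_{u(t)}(ta,|s|\eta+a/2)$. This has two consequences. First, $D(w(s))=t^3D(u(t))$, so Lemma~\ref{morawetz} gives
\begin{equation}\label{wD}
\int_{-1}^0|s|\,D(w(s))\,ds<\infty .
\end{equation}
Second, the image $\mu_s$ of $f_{w(s)}\,da\,d\eta$ under $(a,\eta)\mapsto\omega=|s|\eta+a/2$ is the $\eta$-marginal of $f_{u(t)}$. By \eqref{marg}, these measures on $\R$ have constant mass and bounded second moments. So we can fix $\tau_j\downarrow0$ and a finite measure $\mu$ such that $\mu_{-\tau_j}\to\mu$ against bounded continuous functions.

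From now on $S_h=S_h[w(s)]$. For a positive, continuous, piecewise affine $\theta(s)$, let
\[
E(s)=\int\phi(\theta\xi)\|\hat w(s,\xi)\|_{L^2_y}^2\,d\xi,\qquad
L(s)=\int\theta\xi\,\phi'(\theta\xi)\|\hat w(s,\xi)\|_{L^2_y}^2\,d\xi .
\]
By \eqref{symbols}, $E\sim\|T_\theta w\|^2$ and $L\ge0$. We have $E=\|w\|^2-\re\int k(r)\int q_{\theta r}[w]\,dx\,dr$. For fixed $h$, $\frac d{ds}\int q_h[w]\,dx=-i\int S_h\,dx$. Hence
\begin{equation}\label{Eid}
E'=\frac{\theta'}\theta L-\im\int k(r)\int S_{\theta r}\,dx\,dr .
\end{equation}

\subsection{Choice of the scales}
Let $0<\eps<1$ be small. Implicit constants will not depend on $\eps$ or on the parameters $\lambda,\tau,n$ chosen below. Since $H(\pm\infty)=0$, dominated convergence gives $\lambda\ge1$ with
\[
\int_{\omega\ne0}\ \sup_{|\zeta|\ge\lambda|\omega|}|H(\zeta)|\,d\mu(\omega)\le\eps .
\]
For $n\ge1$, the weight in $A_{\lambda n|s|,\lambda n/2}$ is $H(\sgn(a)\lambda n\omega)$. It lies between the continuous functions $\min_\pm H(\pm\lambda n\omega)$ and $\max_\pm H(\pm\lambda n\omega)$, both of which equal $-1$ at $\omega=0$. With $\mu_*=\mu(\{0\})$, it follows that
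\begin{equation}\label{ends}
\limsup_{j\to\infty}\big|A_{\lambda n\tau_j,\lambda n/2}(w(-\tau_j))+\mu_*\big|\le\eps\qquad\text{for every }n\ge1 .
\end{equation}
Now fix $\tau\in(0,1)$ from the sequence $(\tau_j)$, so small that $2\lambda^2\tau\le\eps^{1/2}$ and
\begin{equation}\label{tau}
A_{\lambda\tau,\lambda/2}(w(-\tau))\ge-\mu_*-2\eps,\quad\
\lambda\int_{-\tau}^0|s|D(w)\,ds\le\eps,\quad\
\|T_{2\lambda\tau}w(-\tau)\|\le\eps .
\end{equation}
The first two conditions can be met by \eqref{ends} and \eqref{wD}. For the third, use \eqref{Eid} with the constant $\theta=2\lambda\tau$. By \eqref{F1} and \eqref{basic},
\[
\|T_{2\lambda\tau}w(-\tau)\|^2\lesssim\|T_{2\lambda\tau}w(-1)\|^2+\lambda\int_{-1}^{-\tau}\tau D(w)\,ds .
\]
Both terms tend to $0$ with $\tau$, by dominated convergence and \eqref{wD}.

For integers $2\le n\le n_*:=\lfloor\eps^{1/2}/(\lambda^2\tau)\rfloor$ and $-\tau\le s<0$ define
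\[
\theta_n(s)=\lambda\min(\tau+|s|,\,n|s|),\qquad X_n=\int_{-\tau}^0d_{\theta_n(s)}(w(s))\,ds .
\]
The function $\theta_n$ decreases from $2\lambda\tau$ to $0$, with a corner at $s_n=-\tau/(n-1)$. The quantity $\alpha=-\theta_n'/2$ equals $\lambda/2$ before $s_n$ and $\lambda n/2$ after it. Since $\lambda^2n\tau\le\eps^{1/2}$ and $\int\alpha\theta_n\,ds=(\lambda\tau)^2$,
\begin{equation}\label{alpha}
\alpha\theta_n\le1,\qquad\int_{-\tau}^0\alpha^3\theta_n\,ds\le\eps .
\end{equation}
Also $\theta_2=2\lambda|s|$ and $\theta_n\le\theta_{n+1}\le2\theta_n$. So \eqref{basic} and \eqref{tau} give
\begin{equation}\label{start}
X_2\lesssim\eps,\qquad X_{n+1}\lesssim X_n .
\end{equation}

\subsection{The main estimate}

\begin{proposition}\label{boot}
If $2\le n\le n_*$ and $X_n\le1$, then
\[
X_n+\sup_{-\tau\le s<0}\|T_{\theta_n(s)}w(s)\|^2\lesssim\eps+X_n^{9/8}.
\]
\end{proposition}

\begin{proof}
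Write $\theta=\theta_n$, $X=X_n$, $v=T_\theta w$ and $\kappa=\eps+X$.

\emph{Step 1: the mass of $v$.} Integrate \eqref{Eid} from $-\tau$. Since $\theta'=-2\alpha<0$, \eqref{F1} and \eqref{tau} give
\begin{equation}\label{step1}
\sup_s\|v\|^2+\int_{-\tau}^0\frac\alpha\theta L\,ds\lesssim\kappa .
\end{equation}

\emph{Step 2: the Morawetz estimate for $v$.} We show that
\begin{equation}\label{step2}
\int_{-\tau}^0d_\theta(v)\,ds\lesssim\kappa^2 .
\end{equation}
Let $\tilde v=(1+\theta\partial_x)^{-1}v$. Since $\theta\partial_\theta T_\theta=(1+\theta\partial_x)^{-1}T_\theta$,
\[
i\partial_sv+\partial_x^2v+s^{-2}\partial_y^2v=G_1+G_2,\qquad G_1=T_\theta(|w|^4w),\quad G_2=-\frac{2i\alpha}\theta\,\tilde v .
\]
Apply Lemma~\ref{identity} to $v$ on $[-\tau,s_n]$ and on $[s_n,s_+]$, and let $s_+\uparrow0$. The boundary terms are $O(\kappa^2)$, by \eqref{basic} and \eqref{step1}. Put $h=\theta r$ and $\Omega=B_r*\overline{q_h[v]}$. Then
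\[
\|\Omega\|_{L^\infty}+\|q_h[v]\|_{L^1}\lesssim\kappa,\qquad \partial_x\Omega=2\,\overline{q_h[v]}+ir\alpha\Omega .
\]

For $G_1$, write $T_\theta z(x)=\int z(x-\theta r)\,d\nu(r)$, where $\nu$ is the unit mass at $0$ minus $\mathbf 1_{r>0}e^{-r}dr$. Then
\[
S_{\theta r}[v,G_1](x)=\iint S_{\theta(r-r_1+r_2)}(x-\theta r_2)\,d\nu(r_1)\,d\nu(r_2).
\]
The image of $|\nu|\otimes|\nu|$ under $(r_1,r_2)\mapsto r_2-r_1$ is the unit mass at $0$ plus $\frac32e^{-|r|}dr$. Moreover $k+k*e^{-|\cdot|}\lesssim K$. So \eqref{F1} gives $\int k(r)\|S_{\theta r}[v,G_1]\|_{L^1}dr\lesssim d_\theta(w)$, and $G_1$ contributes $O(\kappa X)$ to \eqref{id}.

For $G_2$, the relation $v=\tilde v+\theta\partial_x\tilde v$ gives
\[
S_h[v,G_2]=-\frac{2i\alpha}\theta\,(2+\theta\partial_x)\,q_h[\tilde v].
\]
Integrating by parts and using $\alpha\theta\le1$, we get
\[
\Big|\int S_h[v,G_2]\,\Omega\,dx\Big|\lesssim(1+r)\,\kappa\,\frac\alpha\theta\Big(\|\tilde v\|^2+\theta\|\tilde v\|_{L^\infty_xL^2_y}^2\Big).
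\]
By the rescaled embedding $H^{7/8}(\R)\subset L^\infty$ and \eqref{symbols}, the last bracket is at most a constant times
\[
\int\jb{\theta\xi}^{7/4}\,\frac{(\theta\xi)^2}{\jb{\theta\xi}^4}\,\|\hat w(\xi)\|_{L^2_y}^2\,d\xi\sim L .
\]
By \eqref{step1}, $G_2$ contributes $O(\kappa^2)$. This proves \eqref{step2}.

Let $\Pi=\Pi(s)$ be given by Proposition~\ref{fixed}. By \eqref{F2}, \eqref{step2} and H\"older's inequality,
\begin{equation}\label{rem}
\int_{-\tau}^0\int K(r)\|S_{\theta r}-\delta_{\theta r}\Pi\|_{L^1}\,dr\,ds\lesssim X^{7/8}\kappa^{1/4}\le\kappa^{9/8}.
\end{equation}
Since $\int\delta_h\Pi\,dx=0$, we may replace $S_{\theta r}$ by $S_{\theta r}-\delta_{\theta r}\Pi$ in \eqref{Eid}. Step 1 then improves to
\begin{equation}\label{better}
\sup_s\|v\|^2\lesssim\eps+\kappa^{9/8}.
\end{equation}

\emph{Step 3: the Morawetz estimate for $w$.} Apply Lemma~\ref{identity} to $w$ on $[-\tau,s_n]$ and on $[s_n,-\tau_j]$, add the two inequalities, and let $j\to\infty$. The left side tends to $4X$.

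We first bound the boundary terms. By \eqref{ends}, the final value of the functional is at most $-\mu_*+2\eps$ for large $j$. Since $H$ is bounded and Lipschitz, the initial value satisfies
\[
A_{2\lambda\tau,\lambda/2}(w(-\tau))\ge A_{\lambda\tau,\lambda/2}(w(-\tau))-C\iint\min(1,\lambda\tau|\eta|)f_{w(-\tau)}\ge-\mu_*-C\eps ,
\]
by Cauchy--Schwarz, \eqref{marg} and \eqref{tau}. Thus $\mu_*$ cancels. At the corner $s_n$, $\alpha$ increases, and so does the argument $\sgn(a)\theta\eta+\alpha|a|$ of $H$. If $|\theta\eta|\le\frac12$, this argument lies in $[-\frac12,\infty)$, where $H$ is increasing. Hence, by \eqref{marg},
\[
A_{\theta,\lambda/2}(w(s_n))-A_{\theta,\lambda n/2}(w(s_n))\le C\iint_{|\theta\eta|>1/2}f_{w(s_n)}\lesssim\|v(s_n)\|^2 .
\]
By \eqref{better}, the boundary terms add up to at most $C(\eps+\kappa^{9/8})$.

For the source term, put $h=\theta r$ and $q_h=q_h[w]$, and split
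\begin{align*}
\re\int S_h\,(B_r*\overline{q_h})\,dx={}&\re\int S_h\,\big(B_r*(\overline{q_h}-q_0)\big)\,dx\\
&+\re\int(S_h-\delta_h\Pi)(B_r*q_0)\,dx+\int\delta_h\Pi\,\big((\re B_r)*q_0\big)\,dx .
\end{align*}
By the rescaled form of \eqref{diff}, $\|q_h-q_0\|_{L^1}\le\|w\|\|\delta_hw\|\lesssim(1+r)\|v\|$. So the first term contributes $O(\kappa^{1/2}X)$ to \eqref{id}, by \eqref{F1} and \eqref{step1}. The second contributes $O(\kappa^{9/8})$, by \eqref{rem}.

In the third term we use the defocusing sign, in the form $\Pi\ge0$. The function $\re B_r(a)=\sgn(a)\cos(r\alpha a)+\sin(r\alpha a)$ jumps upward at $0$, and elsewhere its derivative is at least $-2r\alpha$. Since $q_0\ge0$, the function $\Omega_0=(\re B_r)*q_0$ satisfies $\partial_x\Omega_0\ge-Cr\alpha$. Therefore
\begin{align*}
\int\delta_h\Pi\;\Omega_0\,dx&=\int\Pi(x)\big(\Omega_0(x-h)-\Omega_0(x)\big)dx\\
&\le Cr^2\alpha\theta\|\Pi\|_{L^1}\lesssim r^2(\alpha^3\theta)^{1/3}d_\theta(w)^{2/3}.
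\end{align*}
By \eqref{alpha} and H\"older's inequality, this term contributes at most $C\eps^{1/3}X^{2/3}$.

Altogether $X\lesssim\eps+\kappa^{9/8}+\eps^{1/3}X^{2/3}$. Young's inequality gives $X\lesssim\eps+X^{9/8}$. Together with \eqref{better}, this proves the proposition.
\end{proof}

\subsection{Conclusion}
Let $C_0\ge1$ dominate the constants in \eqref{start} and in Proposition~\ref{boot}. Take $\eps$ so small that $(2C_0^2\eps)^{9/8}\le\eps$. We claim that $X_n\le2C_0\eps$ for $2\le n\le n_*$. This holds for $n=2$. If it holds for some $n<n_*$, then $X_{n+1}\le2C_0^2\eps\le1$ by \eqref{start}, and Proposition~\ref{boot} improves this to $X_{n+1}\le2C_0\eps$.

Now let $n=n_*$, $s_*=s_n$, $\theta=\theta_n(s_*)=\lambda n|s_*|$ and $v=T_\theta w(s_*)$. Proposition~\ref{boot} and the definition of $n_*$ give
\[
\|v\|^2\lesssim\eps,\qquad\frac{\theta^2}{|s_*|}=\frac{\lambda^2n^2\tau}{n-1}\ge\lambda^2n\tau\ge\tfrac12\eps^{1/2}.
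\]
Write $w(s_*)=v+g$, so that $\|g\|\lesssim1$ and $\partial_xg=v/\theta$. Let $z$ solve the linear part of \eqref{weq} with $z(s_*)=w(s_*)$. The flow in $y$ is unitary on $L^2_y$, so it does not affect the $Z$ norm. Apply \eqref{str} to the evolution of $v$, and the inequality $\|g\|_{L^\infty_xL^2_y}^2\lesssim\|g\|\|\partial_xg\|$ at each time to the evolution of $g$. This gives
\[
\|z\|_{Z([s_*,0))}^4\lesssim\|v\|^4+|s_*|\,\theta^{-2}\|v\|^2\lesssim\eps^{1/2}.
\]
For small $\eps$ this is at most $\eps_0^4$. Lemma~\ref{criterion}, with $t_0=-1/s_*$, completes the proof of Theorem~\ref{main}.\qed

\end{document}
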